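\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\FK}{\mathcal{FK}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\yd}[1]{{}^{#1}_{#1}\mathcal{YD}}
\newcommand{\HYD}{\mathrm{H}_{\mathcal{YD}}}

\begin{document}

\title{Cocycle deformations and co-Frobenius Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16T05; Secondary 16T20}
\keywords{Co-Frobenius Hopf algebras, standard filtration, Nichols algebras, bosonizations, cocycle deformations}

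\begin{abstract}
We prove that lifting via cocycle deformation fails for co-Frobenius Hopf algebras in characteristic zero. Let $\cB$ be a quantum line, the positive part of a small quantum group, or one of the Fomin-Kirillov algebras $\FK_3,\FK_4,\FK_5$. We construct an affine noetherian co-Frobenius Hopf algebra of Gelfand-Kirillov dimension one whose diagram for the standard filtration is $\cB$, and no cocycle deformation of which is a bosonization over its Hopf coradical. This happens even when the third Hochschild cohomology group of $\cB$ in the category of Yetter-Drinfeld modules is zero. We also find continuum many complex liftings of one graded Hopf algebra with two-dimensional diagram whose comodule categories are pairwise inequivalent.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $A$ be a Hopf algebra with bijective antipode over an algebraically closed field $\Bbbk$ of characteristic zero. Let $H$ be its Hopf coradical, that is, the subalgebra generated by the coradical. Andruskiewitsch and Cuadra \cite{AC} attached to $A$ a standard filtration, whose graded Hopf algebra is a bosonization $\gr A\cong\cD(A)\#H$. They proved that $A$ is co-Frobenius exactly when $H$ is co-Frobenius and the diagram $\cD(A)$ is finite-dimensional. This extends the lifting method of \cite{AS1} to all co-Frobenius Hopf algebras.

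The last step of that method recovers $A$ from $\gr A$, and its guiding principle is that $A$ should be a cocycle deformation of $\gr A$. The principle goes back to Masuoka \cite{Ma} and was turned into a strategy in \cite{AAGMV}. It holds for finite-dimensional pointed Hopf algebras with abelian group \cite{AG} and for many families over non-abelian groups \cite{ALS,AGu}. Angiono, Ardizzoni and Menini \cite{AAM} gave a cohomological criterion. If $A$ is finite-dimensional, its coradical is a subalgebra and $\HYD^3(\cD(A),\Bbbk)=0$, then some cocycle deformation of $A$ is a bosonization over $H$. For work on non-semisimple $H$, see \cite{AA,AV,XH}.

Our purpose is to show that the principle is false for co-Frobenius Hopf algebras (see Theorem \ref{teo:main} and Corollary \ref{coro:examples}). For each of the Nichols algebras $\cB$ named in the abstract, with the usual restrictions on the root of unity, we construct a co-Frobenius Hopf algebra $A$ with $\cD(A)=\cB$ such that no cocycle deformation of $A$ has a Hopf algebra projection onto its Hopf coradical. The list includes Nichols algebras for which $\HYD^3=0$ was proved in \cite{AAM}, and this vanishing persists over our $H$. So the criterion of \cite{AAM} does not extend to the co-Frobenius setting either. We know of no earlier example in characteristic zero of a Hopf algebra with finite-dimensional diagram that is not a cocycle deformation of $\gr A$.

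We do not settle the finite-dimensional case in characteristic zero. Our examples have Gelfand-Kirillov dimension one there, and are finite-dimensional only in positive characteristic. Nor do they contradict the expectation stated in \cite[Section 5]{AAM}, which concerns semisimple coradicals.

Here is the plan of the paper. In Section \ref{sec:1} we observe that a projection onto $H$ forces every cocycle on $H$ to extend to $A$. Section \ref{sec:2} provides the tool for showing that a cocycle does not extend. Its main result, Proposition \ref{pro:commutator}, is a vanishing statement for the commutator of a cocycle on a tensor product.

In Section \ref{sec:3} we construct our Hopf algebras as quotients of quantum doubles of central extensions of Nichols algebras. Their Hopf coradicals and diagrams are computed in Section \ref{sec:4}. Theorem \ref{teo:main} is proved in Section \ref{sec:5}.

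Section \ref{sec:6} contains the examples. It ends with a second construction, Theorem \ref{teo:continuum}, in which one graded Hopf algebra has continuum many liftings up to cocycle deformation.

\section*{Preliminaries}

The field $\Bbbk$ is algebraically closed, and its characteristic is arbitrary unless specified. All Hopf algebras have bijective antipode. We write $\Delta(a)=a_1\otimes a_2$ for comultiplications, $v\mapsto v_{-1}\otimes v_0$ for left coactions, and $A^+=\ker\eps$. The Nichols algebra of a Yetter-Drinfeld module $V$ is $\cB(V)$. A Hopf algebra is \emph{co-Frobenius} if it has a non-zero integral or, equivalently, if simple comodules have finite-dimensional injective hulls.

Let $H$ be the Hopf coradical of $A$. It is a Hopf subalgebra. The \emph{standard filtration} is given by $A_{[0]}=H$ and $A_{[n+1]}=A_{[n]}\wedge H$, and it is a Hopf algebra filtration \cite[Section 1]{AC}. Let $\gr A$ be the associated graded Hopf algebra and $\pi:\gr A\to H$ the projection. The \emph{diagram} is
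\[
\cD(A)=\{r\in\gr A: r_1\otimes\pi(r_2)=r\otimes1\},
\]
a graded Hopf algebra in $\yd{H}$. For an augmented algebra $R$ in $\yd{H}$, we denote by $\HYD^n(R,\Bbbk)$ the cohomology of the complex of those Hochschild cochains $R^{\otimes n}\to\Bbbk$ that are morphisms in $\yd{H}$, as in \cite{AAM}.

A \emph{cocycle} on $A$ is a convolution invertible form $\sigma:A\otimes A\to\Bbbk$ with $\sigma(1,-)=\eps=\sigma(-,1)$ and
\begin{equation}\label{eq:cocycle}
\sigma(a_1,b_1)\,\sigma(a_2b_2,c)=\sigma(b_1,c_1)\,\sigma(a,b_2c_2).
\end{equation}
The \emph{cocycle deformation} $A^\sigma$ is the coalgebra $A$ with the multiplication
\[
a\cdot_\sigma b=\sigma(a_1,b_1)\,a_2b_2\,\sigma^{-1}(a_3,b_3).
\]
It is a Hopf algebra \cite{Doi}, and its category of comodules is monoidally equivalent to that of $A$. We use the following standard facts. Cocycles pull back along Hopf algebra maps. The form $\sigma^{-1}$ is a cocycle on $A^\sigma$. If $\sigma'$ is a cocycle on $A^\sigma$, then $\sigma'*\sigma$ is a cocycle on $A$ and $(A^\sigma)^{\sigma'}=A^{\sigma'*\sigma}$.

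\section{Extension of cocycles}\label{sec:1}

\begin{lemma}\label{lem:corad}
Let $A$ have Hopf coradical $H$ and let $\sigma$ be a cocycle on $A$. Then the Hopf coradical of $A^\sigma$ is $H^\sigma$.
\end{lemma}

\begin{proof}
The two Hopf algebras have the same coradical. The subcoalgebra $H$ contains it and is closed under $\cdot_\sigma$, so $H$ contains the Hopf coradical of $A^\sigma$. The same argument with $\sigma^{-1}$ gives the other inclusion.
\end{proof}

\begin{definition}
We say that $A$ \emph{splits up to a cocycle} if some $A^\sigma$ has a Hopf algebra projection onto its Hopf coradical.
\end{definition}

By Radford's theorem \cite{Ra}, this means that $A^\sigma$ is a bosonization over its Hopf coradical. The Hopf coradical of $\gr A$ is its component of degree zero. Hence $A$ splits up to a cocycle whenever it is a cocycle deformation of $\gr A$.

\begin{proposition}\label{pro:extend}
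If $A$ splits up to a cocycle, then every cocycle on its Hopf coradical $H$ is the restriction of a cocycle on $A$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:corad} there are a cocycle $\sigma$ and a Hopf algebra projection $\pi:A^\sigma\to H^\sigma$. Let $\kappa$ be a cocycle on $H$ and let $\sigma_H$ be the restriction of $\sigma$. Then $\kappa*\sigma_H^{-1}$ is a cocycle on $H^\sigma$. Therefore
\[
\bigl((\kappa*\sigma_H^{-1})\circ(\pi\otimes\pi)\bigr)*\sigma
\]
is a cocycle on $A$, and its restriction to $H\otimes H$ is $\kappa$.
\end{proof}

\section{Commutators}\label{sec:2}

Let $K$ and $U$ be Hopf algebras, regarded as commuting Hopf subalgebras of $K\otimes U$. Let $\rho$ be a cocycle on $K\otimes U$. Its \emph{commutator} is the form
\[
\beta(u,f)=\rho(u_1,f_1)\,\rho^{-1}(f_2,u_2),\qquad u\in U,\ f\in K.
\]
The next lemma is the computation by which one twists a coquasitriangular form.

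\begin{lemma}\label{lem:pairing}
The map $u\mapsto\beta(u,-)$ is an algebra map $U^\rho\to(K^*)^{\mathrm{op}}$.
\end{lemma}

\begin{proof}
It is unital. We compute in the convolution algebra $(U\otimes U\otimes K)^*$, where $\rho(uv,f)$ stands for the form $u\otimes v\otimes f\mapsto\rho(uv,f)$, and so on. By \eqref{eq:cocycle},
\begin{align*}
\rho(u,v)*\rho(uv,f)&=\rho(v,f)*\rho(u,vf),\\
\rho(u,v)*\rho(f,uv)&=\rho(f,u)*\rho(fu,v),\\
\rho(f,v)*\rho(u,fv)&=\rho(u,f)*\rho(uf,v).
\end{align*}
Since $uf=fu$ and $vf=fv$, we obtain
\begin{align*}
\beta(u\cdot_\rho v,f)
&=\rho(u,v)*\rho(uv,f)*\rho(f,uv)^{-1}*\rho(u,v)^{-1}\\
&=\rho(v,f)*\rho(u,vf)*\rho(fu,v)^{-1}*\rho(f,u)^{-1}\\
&=\rho(v,f)*\rho(f,v)^{-1}*\rho(u,f)*\rho(f,u)^{-1}.
\end{align*}
Thus $\beta(u\cdot_\rho v,f)=\beta(v,f_1)\beta(u,f_2)$.
\end{proof}

Now let $L$ be a Hopf algebra and $V\in\yd{L}$. Let $P$ be a \emph{pre-Nichols algebra} of $V$, that is, a graded Hopf algebra in $\yd{L}$ with $P(0)=\Bbbk$ which is generated by $P(1)=V$. Set $U=P\#L$, graded by $U(n)=P(n)\#L$.

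\begin{lemma}\label{lem:trivial}
Assume that $V=L^+\cdot V$. Let $\rho$ be a cocycle on $U$ which is trivial on $L\otimes L$. If an algebra map $\varphi$ from $U^\rho$ to an algebra agrees with $\eps$ on $L$, then it agrees with $\eps$ everywhere.
\end{lemma}

\begin{proof}
Put $F_n=\bigoplus_{i\le n}U(i)$ and $\delta(a)=\varphi(a)-\eps(a)1$. The comultiplication of $U$ is graded and $\rho$ is trivial on $L\otimes L$. Hence
\begin{equation}\label{eq:leading}
a\cdot_\rho b-ab\in F_{i+j-1}\qquad\text{for }a\in U(i),\ b\in U(j).
\end{equation}
We prove $\delta(F_n)=0$ by induction on $n$. The case $n=0$ is the hypothesis.

For $a\in U(1)$ and $l\in L$, \eqref{eq:leading} gives $\delta(la)=\delta(l\cdot_\rho a)=\eps(l)\delta(a)$. Similarly $\delta(al)=\eps(l)\delta(a)$. Therefore
\[
\delta(l\cdot v)=\delta(l_1vS(l_2))=\eps(l)\delta(v),\qquad v\in V.
\]
So $\delta$ vanishes on $L^+\cdot V=V$, and then on $U(1)=VL$.

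Let $n\ge2$. Then $U(n)$ is spanned by the products $ab$ with $a\in U(1)$ and $b\in U(n-1)$. By \eqref{eq:leading} and induction,
\[
\delta(ab)=\delta(a\cdot_\rho b)=\varphi(a)\varphi(b)-\eps(a)\eps(b)1=0.\qedhere
\]
\end{proof}

\begin{proposition}\label{pro:commutator}
Assume that $V=L^+\cdot V$. Let $K$ be any Hopf algebra and let $\rho$ be a cocycle on $K\otimes U$ whose restriction to the Hopf subalgebra $K\otimes L$ is trivial. Then $\beta(u,f)=\eps(u)\eps(f)$ for all $u\in U$ and $f\in K$.
\end{proposition}

\begin{proof}
The equality holds for $u\in L$. Apply Lemma \ref{lem:trivial} to the algebra map of Lemma \ref{lem:pairing}.
\end{proof}

\section{Doubles}\label{sec:3}

From now on $L$ is a finite-dimensional cosemisimple Hopf algebra, and $V\in\yd{L}$ has finite-dimensional Nichols algebra. We set $\fu=\cB(V)\#L$.

\begin{definition}\label{def:datum}
A \emph{central datum} for $V$ is a pair $(P,Z)$, where $P$ is a pre-Nichols algebra of $V$ and $Z$ is a graded Hopf subalgebra of $P$, such that:
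\begin{enumerate}
\item $Z$ is central in $P$, and $L$ acts and coacts trivially on $Z$;
\item the kernel of the canonical map $P\to\cB(V)$ is $Z^+P$;
\item $Z^+$ contains an element which is not nilpotent.
\end{enumerate}
\end{definition}

The model is the positive part of the quantum group of De Concini, Kac and Procesi, with the subalgebra generated by the central powers of the root vectors.

Fix a central datum and put $U=P\#L$. By (1), $Z$ is a central Hopf subalgebra of $U$. By (2), $U/Z^+U=\fu$. For a character $\mu:Z\to\Bbbk$ put $U_\mu=U/(\ker\mu)U$.

\begin{lemma}\label{lem:lambda}
Every $U_\mu$ is finite-dimensional, and there is a character $\lambda\neq\eps$ with $U_\lambda\ne0$. If $\operatorname{char}\Bbbk=0$, then $\lambda$ has infinite order.
\end{lemma}

\begin{proof}
Since $P/Z^+P$ is finite-dimensional, the graded Nakayama lemma shows that $P$ is a finitely generated $Z$-module. Hence so is $U$, and every $U_\mu$ is finite-dimensional. By the Artin-Tate lemma, $Z$ is affine. By (3) and the Nullstellensatz, some character $\lambda$ does not vanish on $Z^+$. As $U$ is a faithful finitely generated $Z$-module, $U_\lambda\neq0$.

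Choose a homogeneous $z\in Z^+$ of least degree with $\lambda(z)\ne0$. Then $\lambda^n(z)=n\lambda(z)$ for all $n\geq1$, which proves the last claim.
\end{proof}

Fix such a $\lambda$ and let $\Lambda$ be the group it generates. Consider the Hopf algebra $(U^\circ)^{\mathrm{cop}}$, where $U^\circ$ is the finite dual. The spaces $U_\mu^*$ are finite-dimensional subcoalgebras of it, and their sum is direct. Since $Z$ is a central Hopf subalgebra,
\[
U_\mu^*\,U_\nu^*\subseteq U_{\mu\nu}^*,\qquad S(U_\mu^*)=U_{\mu^{-1}}^*.
\]
Choose a simple subcoalgebra $C\subseteq U_\lambda^*$. Let $K$ be the subalgebra of $(U^\circ)^{\mathrm{cop}}$ generated by the simple subcoalgebras $S^i(C)$, $i\in\mathbb Z$. Then $K$ is a Hopf algebra generated by its coradical, and
\[
K=\bigoplus_{\mu\in\Lambda}K_\mu,\qquad K_\mu=K\cap U_\mu^*,\qquad K_\lambda\neq0.
\]
Similar co-Frobenius Hopf algebras appear in \cite{ACE}. Note that
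\begin{equation}\label{eq:fz}
f(z)=\mu(z)\eps(f)\qquad\text{for }f\in K_\mu,\ z\in Z.
\end{equation}

Evaluation is a skew pairing between $K$ and $U$. Following Doi and Takeuchi \cite{DT}, it defines a cocycle on $K\otimes U$, namely
\[
\tau(f\otimes u,\,f'\otimes u')=\eps(f)\,f'(u)\,\eps(u').
\]
The \emph{double} is $D=(K\otimes U)^\tau$. It contains $K$ and $U$ as Hopf subalgebras. In $D$ we have $fu=f\otimes u$ and
\begin{equation}\label{eq:cross}
uf=f_1(u_1)\,f_2u_2\,(Sf_3)(u_3),\qquad
fu=(Sf_1)(u_1)\,u_2f_2\,f_3(u_3).
\end{equation}

\begin{lemma}
The subspace $I=K\otimes Z^+U$ is a Hopf ideal of $D$.
\end{lemma}

\begin{proof}
Let $f\in K_\mu$ and $z\in Z$. By \eqref{eq:fz} and \eqref{eq:cross},
\[
zf=f\,\mu(z_1)\,z_2\,\mu^{-1}(z_3).
\]
The map $z\mapsto\mu(z_1)z_2\mu^{-1}(z_3)$ is a bijection of $Z$ which preserves the counit. Hence $Z^+K=KZ^+$. Since $Z$ is central in $U$, we get $I=DZ^+=Z^+D$. This ideal is a Hopf ideal because $Z$ is a Hopf subalgebra of $D$.
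\end{proof}

We define
\[
A=D/I.
\]
As a coalgebra, $A=K\otimes\fu$. Both $K$ and $\fu$ are Hopf subalgebras of $A$.

\begin{proposition}\label{pro:finite}
The Hopf algebra $A$ is affine, noetherian and co-Frobenius. If $\operatorname{char}\Bbbk=0$, its Gelfand-Kirillov dimension is one. If $\Lambda$ is finite, then $\dim A=|\Lambda|\dim K_\lambda\dim\fu$.
\end{proposition}

\begin{proof}
As a coalgebra, $A$ is the direct sum of the finite-dimensional subcoalgebras $A_\mu=K_\mu\otimes\fu$, $\mu\in\Lambda$. So it is co-Frobenius.

By \eqref{eq:cross} we have $A_\mu A_\nu\subseteq A_{\mu\nu}$, and also $S(A_\mu)\subseteq A_{\mu^{-1}}$. The map
\[
A_\lambda\otimes A_\nu\to A_\lambda\otimes A_{\lambda\nu},\qquad a\otimes b\mapsto a_1\otimes a_2b,
\]
has inverse $a\otimes b\mapsto a_1\otimes S(a_2)b$. Thus all the $A_\mu$ have the same dimension.

Choosing $a\in A_\mu$ with $\eps(a)=1$, we find $1=a_1S(a_2)\in A_\mu A_{\mu^{-1}}$. So $A$ is strongly graded by the cyclic group $\Lambda$, and it is generated by $A_\lambda+A_{\lambda^{-1}}$. The claims on dimensions follow, using Lemma \ref{lem:lambda}. Finally, a ring which is strongly graded by a cyclic group and has noetherian identity component is noetherian \cite[Section 5.4]{NO}.
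\end{proof}

\section{The diagram}\label{sec:4}

We keep the notation of Section \ref{sec:3}. Let $H$ be the subspace $K\otimes L$ of $A$. It is a Hopf subalgebra, equal to $(K\otimes L)^\tau$.

\begin{proposition}\label{pro:diagram}
The Hopf coradical of $A$ is $H$. The diagram of $A$ is $\cB(V)$, with its given multiplication, comultiplication, $L$-action and $L$-coaction, and with $K$ acting by
\begin{equation}\label{eq:Kaction}
f\cdot r=(Sf)(r_{-1})\,r_0.
\end{equation}
The groups $\HYD^n(\cB(V),\Bbbk)$ computed in $\yd{H}$ and in $\yd{L}$ coincide.
\end{proposition}

\begin{proof}
The coradical of $K\otimes\fu$ is the tensor product of the coradical of $K$ with $L$. It generates $H$, because $K$ is generated by its coradical.

The Hopf algebra $\fu$ is coradically graded, and wedge products commute with tensoring by the coalgebra $K$. Hence
\[
A_{[n]}=K\otimes\bigoplus_{i\le n}\fu(i).
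\]
So $\gr A=K\otimes\fu$ as a graded coalgebra, and $\fu$ is a graded Hopf subalgebra of $\gr A$. The projection onto $H$ is $\mathrm{id}_K\otimes\pi_L$, where $\pi_L:\fu\to L$ is the canonical projection. Its space of coinvariants is $1\otimes\cB(V)$. The multiplication, comultiplication, coaction and $L$-action of the diagram are computed inside $\fu$, so they are the given ones.

Let $r\in P(n)$. The component of $r_1\otimes r_2\otimes r_3\in U^{\otimes3}$ whose middle factor has degree $n$ is $r_{-1}\otimes r_0\otimes1$. Thus \eqref{eq:cross} gives $fr=(Sf_1)(r_{-1})\,r_0f_2$ in $\gr A$, which is \eqref{eq:Kaction}.

We have $(Sf)(ll')=(Sf_1)(l)\,(Sf_2)(l')$ for $l,l'\in L$. So \eqref{eq:Kaction} also describes the action of $K$ on every tensor power of $\cB(V)$. Hence an $L$-colinear map $\cB(V)^{\otimes n}\to\Bbbk$ is automatically $K$-linear. The two cochain complexes are therefore equal.
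\end{proof}

In particular, $\cD(A)$ is a Nichols algebra in $\yd{H}$, with the original braiding on $V$.

\section{The obstruction}\label{sec:5}

Since $H=(K\otimes L)^\tau$, the restriction $\tau_H^{-1}$ of $\tau^{-1}$ is a cocycle on $H$. It deforms $H$ back to the tensor product $K\otimes L$.

\begin{proposition}\label{pro:noextension}
If $V=L^+\cdot V$, then $\tau_H^{-1}$ does not extend to a cocycle on $A$.
\end{proposition}

\begin{proof}
Suppose that $\kappa$ is such an extension, and let $p:D\to A$ be the quotient map. Then $\kappa\circ(p\otimes p)$ is a cocycle on $D=(K\otimes U)^\tau$. Hence
\[
\rho=\bigl(\kappa\circ(p\otimes p)\bigr)*\tau
\]
is a cocycle on $K\otimes U$. Its restriction to $K\otimes L$ is trivial. By Proposition \ref{pro:commutator}, so is its commutator $\beta$.

On the other hand, $Z$ is a subcoalgebra of $U$ and $p(z)=\eps(z)1$ for $z\in Z$. As $\kappa$ is unital, for $z\in Z$ and $f\in K$ we get
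\[
\rho(z,f)=\tau(z,f)=f(z),\qquad\rho(f,z)=\tau(f,z)=\eps(f)\eps(z).
\]
Thus $\beta(z,f)=f(z)$. Take $f\in K_\lambda$ with $\eps(f)=1$. By \eqref{eq:fz},
\[
\lambda(z)=\beta(z,f)=\eps(z)\qquad\text{for all }z\in Z.
\]
This contradicts $\lambda\neq\eps$.
\end{proof}

\begin{lemma}\label{lem:auto}
If $\operatorname{char}\Bbbk=0$, then $V=L^+\cdot V$.
\end{lemma}

\begin{proof}
By the Larson-Radford theorem \cite{LR}, $L$ is semisimple. So $V=V^L\oplus L^+\cdot V$, where $V^L$ is the space of invariants. For $w\in V^L$, the braiding satisfies $c(w\otimes w)=w_{-1}\cdot w\otimes w_0=w\otimes w$. The $n$-th quantum symmetrizer then multiplies $w^{\otimes n}$ by $n!$. Since $\cB(V)$ is finite-dimensional, $w=0$.
\end{proof}

\begin{theorem}\label{teo:main}
Assume that $\operatorname{char}\Bbbk=0$. Let $L$ be a semisimple Hopf algebra. Let $V\in\yd{L}$ have finite-dimensional Nichols algebra and admit a central datum. Then there is an affine noetherian co-Frobenius Hopf algebra $A$ of Gelfand-Kirillov dimension one with the following properties.
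\begin{enumerate}
\item The diagram $\cD(A)$ is $\cB(V)$ as a braided Hopf algebra, and $\HYD^n(\cD(A),\Bbbk)$ equals the group $\HYD^n(\cB(V),\Bbbk)$ computed over $L$, for every $n$.
\item No cocycle deformation of $A$ is a bosonization over its Hopf coradical. In particular, $A$ is not a cocycle deformation of $\gr A$.
\end{enumerate}
\end{theorem}

\begin{proof}
The Hopf algebra $L$ is finite-dimensional, and it is cosemisimple by \cite{LR}. Take $A$ as in Section \ref{sec:3}. Its finiteness properties are given by Proposition \ref{pro:finite}, and (1) is Proposition \ref{pro:diagram}. By Lemma \ref{lem:auto} and Proposition \ref{pro:noextension}, some cocycle on the Hopf coradical does not extend to $A$. By Proposition \ref{pro:extend}, $A$ does not split up to a cocycle.
\end{proof}

\begin{remark}\label{rem:charp}
The proof of (1) and (2) works in any characteristic, provided that $L$ is finite-dimensional cosemisimple and $V=L^+\cdot V$. In characteristic zero the construction never gives a finite-dimensional Hopf algebra, because $\lambda$ has infinite order.
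\end{remark}

\section{Examples}\label{sec:6}

\subsection{Quantum lines}\label{sub:line}

Let $q\in\Bbbk$ be a primitive $N$-th root of unity, $N\ge2$. Let $L$ be the group algebra of a cyclic group $\langle g\rangle$ of order $N$. Let $V=\Bbbk x$, where $x$ has degree $g$ and $g\cdot x=qx$. Then $\cB(V)=\Bbbk[x]/(x^N)$ and $V=L^+\cdot V$. The element $x^N$ of $\Bbbk[x]$ is primitive, invariant and coinvariant. So $(\Bbbk[x],\Bbbk[x^N])$ is a central datum.

We may take $\lambda(x^N)=1$. Then $U_\lambda$ is presented by $g^N=x^N=1$ and $gx=qxg$, so it is a matrix algebra of size $N$. Hence $K_\lambda=U_\lambda^*$ and every $A_\mu$ has dimension $N^4$. In characteristic $p>0$ the character $\lambda$ has order $p$. Remark \ref{rem:charp} now gives the following.

\begin{corollary}
Let $\operatorname{char}\Bbbk=p>0$ and let $N\ge2$ be prime to $p$. There is a Hopf algebra of dimension $pN^4$, with diagram $\Bbbk[x]/(x^N)$, which does not split up to a cocycle.
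\end{corollary}

For the rest of the paper, $\operatorname{char}\Bbbk=0$.

\subsection{Small quantum groups}\label{sub:cartan}

Let $(a_{ij})$ be an indecomposable finite Cartan matrix of size $\theta$. Let $N>3$ be odd, and prime to $3$ in type $G_2$. Let $q_{ij}$ be $N$-th roots of unity such that each $q_{ii}$ has order $N$ and $q_{ij}q_{ji}=q_{ii}^{a_{ij}}$. Let $L$ be the group algebra of $(\mathbb Z/N)^\theta$, with standard generators $g_i$. Let $V$ have basis $x_1,\dots,x_\theta$, where $x_j$ has degree $g_j$ and $g_i\cdot x_j=q_{ij}x_j$. The positive parts of the small quantum groups are among the Nichols algebras $\cB(V)$.

Let $P$ be the quotient of $T(V)$ by the quantum Serre relations, and let $x_\alpha$ be its root vectors. We use the following facts from \cite[Sections 2 and 5]{AS2}; see also \cite{DP}.
\begin{itemize}
\item The ordered monomials in the $x_\alpha$ form a basis of $P$.
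\item The subalgebra $Z$ generated by the $x_\alpha^N$ is a braided Hopf subalgebra.
\item The braided commutators $[x_i,x_\alpha^N]_c$ vanish.
\item $\cB(V)=P/Z^+P$.
\end{itemize}
The group has exponent $N$, so $L$ acts and coacts trivially on each $x_\alpha^N$. The braided commutators above are then ordinary commutators. Thus $(P,Z)$ is a central datum.

\subsection{Fomin-Kirillov algebras}\label{sub:FK}

We first give a general source of central data.

\begin{proposition}\label{pro:top}
Let $L$ be semisimple and let $\cB(V)=T(V)/\mathcal J$ be finite-dimensional. Suppose that $\mathcal J$ is generated in degrees at most $d$, and let $\mathcal J'$ be the ideal generated by its components of degree less than $d$. If $(\mathcal J/\mathcal J')(d)$ contains a non-zero invariant and coinvariant element $z$, then $V$ admits a central datum.
\end{proposition}

\begin{proof}
The quotient $P'=T(V)/\mathcal J'$ is a pre-Nichols algebra. The space $W=(\mathcal J/\mathcal J')(d)$ is the lowest component of a graded Hopf ideal of $P'$, so it consists of primitive elements. The category $\yd{L}$ is semisimple, so $W=\Bbbk z\oplus W'$ in $\yd{L}$.

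The braiding between $z$ and any element of $P'$ is the flip. Hence the elements $zv-vz$, for $v\in V$, are primitive and form a Yetter-Drinfeld submodule of $P'(d+1)$. Let $P$ be the quotient of $P'$ by the ideal generated by these elements and by $W'$.

Then $P$ is a pre-Nichols algebra in which $z$ is non-zero, central and primitive, and $P/zP=\cB(V)$. In characteristic zero, a non-zero primitive element with trivial self-braiding is not nilpotent. So $(P,\Bbbk[z])$ is a central datum.
\end{proof}

Let $L=\Bbbk S_n$. Let $V_n$ be spanned by elements $x_{ij}=-x_{ji}$, $i\neq j$, where $x_{ij}$ has degree $(i\,j)$ and $w\cdot x_{ij}=x_{w(i)w(j)}$. For $n=3,4,5$, the Nichols algebra $\cB(V_n)$ is the finite-dimensional quadratic algebra $\FK_n$; see \cite{FK,MS} and \cite[Section 6]{AAM}. The element $z=\sum_{i<j}x_{ij}\otimes x_{ij}$ is an invariant and coinvariant quadratic relation. So Proposition \ref{pro:top} applies with $d=2$.

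\begin{corollary}\label{coro:examples}
Let $\cB$ be a quantum line as in \ref{sub:line}, a Nichols algebra of Cartan type as in \ref{sub:cartan}, or one of $\FK_3,\FK_4,\FK_5$. Then $\cB$ is the diagram of an affine noetherian co-Frobenius Hopf algebra $A$ of Gelfand-Kirillov dimension one which does not split up to a cocycle. In the cases of \ref{sub:cartan} and of $\FK_3$, one has $\HYD^3(\cD(A),\Bbbk)=0$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{teo:main}. In the last two cases, the vanishing of $\HYD^3(\cB,\Bbbk)$ over $L$ is proved in \cite[Section 6]{AAM}.
\end{proof}

\subsection{A continuum of liftings}

For the two-dimensional Nichols algebra, a different construction gives many inequivalent liftings. Let $\Gamma$ be a free abelian group of finite rank, written multiplicatively, and let $\xi:\Gamma\to(\Bbbk,+)$ be a homomorphism.

Let $E$ be the eight-dimensional Hopf algebra with generators $u,x,y$ and relations
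\[
u^2=1,\qquad ux=-xu,\qquad uy=-yu,\qquad x^2=y^2=xy+yx=0,
\]
where $u$ is group-like and $\Delta(v)=v\otimes1+u\otimes v$ for $v=x,y$. Each $g\in\Gamma$ acts on $E$ by the Hopf algebra automorphism
\[
u\mapsto u,\qquad y\mapsto y,\qquad x\mapsto x+\xi(g)y.
\]
So we have the Hopf algebra $E\rtimes\Gamma$.

Let $T$ be the Sweedler algebra generated by $u$ and $y$, and consider its well-known twist $J=1\otimes1+yu\otimes y$. Both $(\Delta\otimes\mathrm{id})(J)(J\otimes1)$ and $(\mathrm{id}\otimes\Delta)(J)(1\otimes J)$ equal
\[
1\otimes1\otimes1+yu\otimes y\otimes1+yu\otimes u\otimes y+1\otimes yu\otimes y.
\]
The relations show that $J$ commutes with $\Delta(E\rtimes\Gamma)$. We therefore obtain a Hopf algebra
\[
A(\xi)=(E\rtimes\Gamma)[t^{\pm1}],\qquad\Delta(t)=(t\otimes t)J,\qquad\eps(t)=1,\qquad S(t)=t^{-1},
\]
in which $t$ is central.

\begin{theorem}\label{teo:continuum}
Each $A(\xi)$ is co-Frobenius, has diagram $\Bbbk[x]/(x^2)$, and satisfies $\gr A(\xi)\cong A(0)$. The following are equivalent.
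\begin{enumerate}
\item $A(\xi)$ and $A(\eta)$ are isomorphic.
\item $A(\eta)$ is isomorphic to a cocycle deformation of $A(\xi)$.
\item Their categories of comodules are equivalent as $\Bbbk$-linear monoidal categories.
\item $\eta\circ\alpha=c\,\xi$ for some $\alpha\in\operatorname{Aut}\Gamma$ and $c\in\Bbbk^\times$.
\end{enumerate}
In particular, if $\Bbbk=\mathbb C$ and $\Gamma=\mathbb Z^2$, then $A(0)$ has continuum many liftings up to cocycle deformation.
\end{theorem}

\begin{proof}
As a coalgebra, $A(\xi)$ is the direct sum of the eight-dimensional subcoalgebras $t^mgE$, for $m\in\mathbb Z$ and $g\in\Gamma$. So it is co-Frobenius.

We have $J^m=1\otimes1+m\,yu\otimes y$. For $m\ne0$, the elements
\[
e_{11}=t^m,\qquad e_{12}=m\,t^myu,\qquad e_{21}=t^my,\qquad e_{22}=t^mu
\]
form a basis of $t^mT$ with $\Delta(e_{ij})=\sum_ke_{ik}\otimes e_{kj}$. So $t^mT$ is a simple coalgebra. The Hopf subalgebra $H=\bigoplus_{m,g}t^mgT$ is therefore generated by its coradical.

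Moreover $A(\xi)=H\oplus Hx$ and $\Delta(Hx)\subseteq Hx\otimes H+H\otimes Hx$. Hence $H$ contains the coradical of $A(\xi)$. So $H$ is the Hopf coradical and $A(\xi)_{[1]}=A(\xi)$. Since $y\in H$, the relation $gxg^{-1}=x+\xi(g)y$ becomes $gxg^{-1}=x$ in $\gr A(\xi)$. Thus $\gr A(\xi)\cong A(0)$, and the diagram is spanned by $1$ and $x$.

The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) are clear. Assume (4). Then there is an isomorphism $A(\xi)\to A(\eta)$ which fixes $u,y,t$, sends $g$ to $\alpha(g)$, and sends $x$ to $c^{-1}x$. So (1) holds.

Assume (3), and let $\Phi$ be an equivalence between the categories of right comodules. By the description of the coradical above, both Hopf algebras have group of group-like elements $G=\langle u\rangle\times\Gamma$. Write $\Bbbk_h$ for the one-dimensional comodule attached to $h\in G$. Then $\Phi$ induces an automorphism of $G$. It fixes $u$, the only element of order two, so it induces an automorphism $\alpha$ of $G/\langle u\rangle=\Gamma$.

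The elements $v$ with $\Delta(v)=v\otimes1+u\otimes v$ lie in the summand $E$, and they form the space $\Bbbk(1-u)\oplus\Bbbk x\oplus\Bbbk y$. Hence
\[
\operatorname{Ext}^1(\Bbbk_1,\Bbbk_u)=\Bbbk x\oplus\Bbbk y,
\]
where $v\neq0$ corresponds to the right coideal $\Bbbk u\oplus\Bbbk v$. So the isomorphism classes of indecomposable two-dimensional comodules with socle $\Bbbk_u$ and top $\Bbbk_1$ form the projective line $\mathbb P(\Bbbk x\oplus\Bbbk y)$. Since $\Phi$ is linear, it acts on this line by an element $\phi\in PGL_2(\Bbbk)$.

For $h\in G$, the functor $M\mapsto\Bbbk_h\otimes M\otimes\Bbbk_{h^{-1}}$ acts on the line by $[v]\mapsto[hvh^{-1}]$. This action is trivial for $h=u$. For $g\in\Gamma$ it is $n(\xi(g))$ over $A(\xi)$ and $n(\eta(g))$ over $A(\eta)$, where $n(s)$ is the transformation $x\mapsto x+sy$, $y\mapsto y$. Since $\Phi$ is monoidal,
\[
\phi\,n(\xi(g))\,\phi^{-1}=n(\eta(\alpha(g)))\qquad\text{for all }g\in\Gamma.
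\]
If $\xi=0$, this gives $\eta=0$. Otherwise $\phi$ fixes $[y]$, which is the only fixed point of $n(s)$ for $s\ne0$. Then there is $c\in\Bbbk^\times$ with $\phi\,n(s)\,\phi^{-1}=n(cs)$ for all $s$. In both cases (4) holds.

Finally, let $\Bbbk=\mathbb C$ and $\Gamma=\mathbb Z^2$. The classes with $\xi\neq0$ are the orbits of the countable group $GL_2(\mathbb Z)$ on $\mathbb P^1(\mathbb C)$, and there are continuum many of these.
\end{proof}

\end{document}
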